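\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hot}{\mathscr{H}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\Vect}{\mathrm{Vect}_{\QQ}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\fib}{\mathsf{fib}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
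\DeclareMathOperator{\holim}{holim}

\title{The shapes that characterize stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all classes $\Phi$ of non-empty small categories such that a derivator is stable if and only if its colimits of shapes in $\Phi$ commute with all limits. They are the classes for which this commutativity holds in chain complexes of abelian groups and fails in three explicit non-stable theories. The main step is a dichotomy that needs no finiteness hypothesis: a semiadditive derivator is stable unless every colimit shape which commutes with limits in it also does so in sup-lattices. For categories with finite hom-sets the classification extends to classes containing the empty category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many colimits of spectra commute with all limits, whereas very few colimits of spaces do. Groth and Shulman \cite{GS} showed that this difference accounts for the whole passage from spaces to spectra. For a class $\Phi$ of small categories, call a derivator \emph{$\Phi$-stable} if colimits of shapes in $\Phi$ commute in it with arbitrary limits. They proved that $\Phi$-stability is ordinary stability when $\Phi$ consists of the homotopy finite categories, and even when it consists only of the empty category $\emptyset$ and the span $\ulcorner$. They offered this as one answer to a general question: which exactness properties characterize the passage to spectra? For colimit shapes, the question is as follows.

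\vspace{2mm}
\textbf{Question:} For which classes $\Phi$ of small categories are the $\Phi$-stable derivators precisely the stable ones?
\vspace{2mm}

We give a necessary and sufficient criterion. An object is \emph{weakly terminal} if every object has a morphism to it. A small category $A$ is \emph{of type FP} if the constant presheaf $\ZZ$ has a finite resolution by finitely generated projective presheaves. It is \emph{$\QQ$-acyclic} if its nerve has the rational homology of a point. Our main result is Theorem~\ref{thm:main}:

\begin{thm*}
Let $\Phi$ be a class of non-empty small categories. The $\Phi$-stable derivators are precisely the stable derivators if and only if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every member of $\Phi$ is of type FP.
\item Some member of $\Phi$ has no weakly terminal object.
\item Some coslice of some member of $\Phi$ has no weakly terminal object.
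\item Some member of $\Phi$ is not $\QQ$-acyclic.
\end{enumerate}
\end{thm*}

For instance, the face poset of a triangulated circle characterizes stability on its own, and that of a triangulated real projective plane does not. Binary coproducts together with coinvariants of an endomorphism characterize stability. With an automorphism in place of the endomorphism, they do not.

Each of the four conditions can be tested in a single homotopy theory, which leads to the following reformulation.

\vspace{2mm}
\textbf{Answer:} A class of non-empty shapes characterizes stability exactly when its colimits commute with limits in chain complexes of abelian groups, but not in the two-element lattice, not in sup-lattices, and not in rational chain complexes over $\QQ$.
\vspace{2mm}

The content of the theorem is that these three non-stable theories are the only obstructions. The difficulty is that $\Phi$ may involve arbitrary monoids, for which there is no evident way to express a pushout or a suspension through the given colimits. We deal with this in Theorems~\ref{thm:semiadd} and~\ref{thm:add}, which make no assumption on the shape:

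\begin{thm*}
Let $A$ be a small category and let $\D$ be an $A$-stable derivator which is not stable.
\begin{enumerate}
\item If $\D$ is semiadditive, then $A$-colimits commute with limits in the category of sup-lattices.
\item If $\D$ is additive, then $A$-colimits commute with limits in the category of rational vector spaces.
\end{enumerate}
\end{thm*}

It is observed in \cite[Rmk.~2.16]{GS} that no non-trivial ordinary category has the exactness properties which characterize stability. In the presence of biproducts, the theorem gives a converse: a shape that commutes with limits in no non-trivial ordinary semiadditive category already forces stability. The proof constructs a \emph{ghost}, that is, a morphism of diagrams which is null at every object, and which nevertheless induces a split epimorphism on colimits. We find it over $A\times A$, by an argument modelled on Sierpi\'nski's counterexample to the interchange of iterated integrals.

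The empty shape needs separate treatment, since it supplies a zero object and nothing else. If $\emptyset\in\Phi$, then (a)--(d) are still necessary. By a descending induction on cross effects we show that they are sufficient when the members of $\Phi$ have finite hom-sets. This covers all classes of finite categories and all classes of posets. One case with infinite hom-sets remains open (Remark~\ref{rmk:open}). We also do not classify the classes of arbitrary \emph{functors} which \cite{GS} allows in place of shapes.

Apart from \cite{GS}, the closest earlier work is Campion's thesis \cite{Cam}. It shows that if $S^1$ is dualizable in a suitable symmetric monoidal $\infty$-category, then the category splits into a stable factor and a factor with trivial suspension. There the hypothesis concerns suspension directly. Exactness of limits and colimits of a given shape in abelian groups is a classical subject \cite{IM,Lau}, and for $\infty$-groupoids the commutativity considered here is a form of ambidexterity \cite{HL,Cno}. Condition (a) is essentially standard: it combines the absoluteness of finite colimits \cite{PS} with an argument of Wall \cite{Wall}. We borrow the nilpotence of ghosts from Kelly and Christensen \cite{Kel,Chr}, and cross effects from functor calculus \cite{Goo}. The sufficiency of condition (d) uses the thick subcategory theorem \cite{HS}.

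In \S\ref{sec:tests} we introduce the test derivators. In \S\ref{sec:ghosts} we show that ghosts force stability, and in \S\ref{sec:biprod} we construct them. The classification is proved in \S\ref{sec:class}, and \S\ref{sec:cross} treats the empty shape.

\vspace{2mm}
\textbf{Prerequisites.} We use the elementary calculus of Kan extensions in derivators as in \cite{Gro,GPS}. Derivators are defined on all small categories and need not be strong, and $\D(I)$ consists of covariant $I$-diagrams. We write $\pi^*$ for constant diagrams, $|I|$ for the nerve of $I$, and $2$ for the discrete category with two objects. Through homotopy derivators, the results apply to complete and cocomplete $\infty$-categories.

\section{Stability and test derivators}\label{sec:tests}

In this section we explain where the four conditions come from. A derivator $\D$ is \textbf{$A$-stable} if $\colim_A\colon\D^A\to\D$ is continuous; in \cite{GS} this is called left $A$-stable. In that case $\colim_A$ commutes with every composite of restrictions and Kan extensions in other variables. Moreover, all shifts $\D^I$ are $A$-stable, and $\D$ is $(A\times A)$-stable. We begin with two known results.

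\begin{thm}[{\cite[Thm.~2.1, Exs.~3.4 and 3.6, Cor.~5.3]{GS}}]\label{thm:GS}
Let $\D$ be a derivator.
\begin{enumerate}
\item If $\D$ is pointed, then it is stable if and only if its suspension squares and its loop squares coincide.
\item $\D$ is pointed, semiadditive, or stable if and only if it is, respectively, $\emptyset$-stable, $\{\emptyset,2\}$-stable, or $\{\emptyset,\ulcorner\}$-stable.
\item $\D$ is $A$-stable if and only if $\lim_{A\op}\colon\D^{A\op}\to\D$ is cocontinuous, that is, if and only if $\D\op$ is $A$-stable.
\end{enumerate}
\end{thm}

Let $\Hot$ and $\Hot_*$ be the derivators of spaces and of pointed spaces.

\begin{thm}[Cisinski \cite{Cis}]\label{thm:Cis}
For a derivator $\D$, evaluation at the Yoneda diagram is an equivalence from the category of cocontinuous morphisms $\Hot^{I\op}\to\D$ to $\D(I)$. For pointed $\D$ the same holds with $\Hot_*$ in place of $\Hot$.
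\end{thm}

\begin{con}\label{con:weights}
An object $X\in\D(\one)$ thus gives a cocontinuous morphism $-\cdot X\colon\Hot\to\D$, and also $-\wedge X\colon\Hot_*\to\D$ if $\D$ is pointed. For a functor $P\colon I\to\mathrm{Set}$, the value of $P\cdot X\in\D(I)$ at $i$ is $\coprod_{P(i)}X$. The assignment $X\mapsto P\cdot X$ is a cocontinuous morphism $\D\to\D^I$, given by left Kan extension from the category of elements.

We may also apply Theorem~\ref{thm:Cis} to the derivator $\mathsf{HOM}(\D^A,\D)$ of \cite[Con.~4.4]{GS} and to the identity of $\D^A$. This gives weighted colimit morphisms $P\otimes-\colon\D^A\to\D$ which depend cocontinuously on a presheaf $P$ of spaces, or of pointed spaces if $\D$ is pointed. Representable weights give evaluations, and the constant weight $*$ (respectively $S^0$) gives $\colim_A$. Dually there are weighted limit morphisms $\{P,-\}\colon\D^{A\op}\to\D$.
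\end{con}

We say that $A$ has \textbf{dimension at most $d$} if $\lim^j_{A\op}$ vanishes on presheaves of abelian groups for all $j>d$. Categories of type FP have finite dimension.

\begin{lem}\label{lem:conn}
Let $A$ have dimension at most $d$, and let $P$ be a presheaf on $A$ of $(n-1)$-connected pointed spaces, where $n\geq\max(2,d+1)$. Then $\holim P$ is $(n-d-1)$-connected.
\end{lem}
\begin{proof}
Apply $\holim$ to the Postnikov tower of $P$. The $j$-th layer has homotopy groups $\pi_i=\lim^{j-i}\pi_jP$. It is trivial for $j<n$ and $(j-d-1)$-connected for $j\geq n$.
\end{proof}

\begin{prop}\label{prop:FP}
The following are equivalent for a small category $A$.
\begin{enumerate}
\item Every stable derivator is $A$-stable.
\item The homotopy derivator of $\Ch(\ZZ)$ is $A$-stable.
\item The category $A$ is of type FP.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $\mathrm{RHom}(\ZZ,-)$ preserves coproducts in the derived category of presheaves, by Theorem~\ref{thm:GS}(iii). So $\ZZ$ is compact, hence perfect, which is (iii).

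Assume (iii), and let $A$ have dimension at most $d$. We construct pointwise $n$-connected maps $P_n\to S^2$ to the constant presheaf, where $P_n$ has finitely many cells $A(-,t)_+\wedge D^k$, all with $k\geq2$. Start with $P_1=*$. The relative chain complex of $P_n\to S^2$ is perfect and has no homology in degrees $\leq n$, so its $H_{n+1}$ is a finitely generated presheaf. By the relative Hurewicz theorem, finitely many $(n+1)$-cells kill it, and this gives $P_{n+1}$. For $n\geq d+2$, Lemma~\ref{lem:conn} applied to the fiber shows that $\pi_2\holim P_n\to\pi_2\holim S^2$ is onto. Hence $S^2$ is a retract of $P_n$ in $\Hot_*(A\op)$.

In a stable derivator, $P_n\otimes-$ is built from evaluations by finitely many sums, suspensions and cones, so it is continuous. Its retract $\Sigma^2\colim_A$ is therefore continuous, and so is $\colim_A$.
\end{proof}

For morphisms $f,s$ with the same source, we write $f\leq s$ if $s=hf$ for some $h$.

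\begin{defn}
A morphism $s\colon a\to t$ is a \textbf{top} if it is weakly terminal in $a/A$, that is, if $f\leq s$ for every $f$ with source $a$. We write $T(a,t)$ for the set of tops from $a$ to $t$. The category $A$ \textbf{has tops} if every object is the source of a top.
\end{defn}

\begin{lem}\label{lem:tops}
If $A$ has tops, then $T(b,t)f=T(a,t)$ for all $f\colon a\to b$ and all $t$.
\end{lem}
\begin{proof}
Tops are closed under postcomposition. Let $u$ and $s$ be any tops out of $a$ and $b$. Write $u=vsf$, and then $s=wvs$. The first equation exhibits $u$ as a top precomposed with $f$. The second gives $sf=wu$, so $sf$ is a top.
\end{proof}

Let $\Sup$ be the category of complete lattices and maps preserving all joins. It is complete, cocomplete and semiadditive. We identify a complete and cocomplete category with the derivator it represents.

\begin{prop}\label{prop:tests}
Let $A$ be a small category.
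\begin{enumerate}
\item If $A$ has a weakly terminal object, then the lattice $\{0<1\}$ is $A$-stable.
\item If $A$ has tops, then $\Sup$ is $A$-stable.
\item If $A$ is of type FP and $\QQ$-acyclic, then the homotopy derivator of the slice $\Ch(\QQ)/\QQ$ is $A$-stable.
\end{enumerate}
None of these three derivators is stable.
\end{prop}
\begin{proof}
In (i), the colimit is evaluation at the weakly terminal object.

For (ii), let $F\colon A\to\Sup$ and consider the maps
\[
F(a)\to\prod_t F(t),\qquad x\mapsto\Big(\bigvee_{s\in T(a,t)}F(s)x\Big)_t.
\]
They form a cocone by Lemma~\ref{lem:tops}. Since every object has a top, the induced map $\colim F\to\prod_tF(t)$ is a section of the join of the coprojections. So $\colim_A$ is a natural retract of a continuous functor.

For (iii), colimits in the slice are computed in $\Ch(\QQ)$. The limit of an $I$-diagram is the limit in $\Ch(\QQ)$ of its extension to $I^{\triangleright}$, with $\QQ$ at the new terminal object. Since $\colim_A\pi^*\QQ\to\QQ$ is invertible, this extension commutes with $\colim_A$. Now apply Proposition~\ref{prop:FP}.

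The first and third derivators are not pointed. The second is non-zero and has trivial suspension.
\end{proof}

\section{Ghosts}\label{sec:ghosts}

Let $\D$ be a pointed derivator. By an \textbf{arrow} we mean an object $f\in\D([1])$, with source $f_0$ and target $f_1$. Examples are $0_*X=(X\to0)$ and $1_!Y=(0\to Y)$. As $\D$ need not be strong, we use a coherent notion of vanishing.

\begin{defn}
A morphism $g\colon f_1\to Y$ in $\D(\one)$ \textbf{annihilates} $f$ if it is the target component of a morphism $f\to1_!Y$. The arrow $f$ is \textbf{null} if the identity of $f_1$ annihilates it. A \textbf{ghost} over $I$ is an object of $\D(I\times[1])$ whose value at every $i\in I$ is null.
\end{defn}

\begin{lem}\label{lem:null}
Let $\alpha\colon f\to f'$ be a morphism of arrows.
\begin{enumerate}
\item If $g$ annihilates $f'$, then $hg\alpha_1$ annihilates $f$ for every $h$. A coproduct of annihilators annihilates the coproduct of the arrows. Annihilators of $f$ are closed under sums if $\D$ is semiadditive, and under differences if $\D$ is additive.
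\item The null arrows are those isomorphic to some $0_*X\vee1_!Y\cong0_*X\times1_!Y$. This notion is self-dual, and it is preserved by every morphism of derivators which preserves zero objects.
\item If $f$ is null and $\alpha_0$ is invertible, then $f'$ is null.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) is immediate. If $f$ is null, then $f\to0_*f_0\times1_!f_1$ is pointwise invertible. The converse is clear, and a morphism preserving zero objects preserves arrows with zero source. This proves (ii). By (i), if $f'$ is null and $\alpha_1$ is invertible, then $f$ is null. The dual statement is (iii).
\end{proof}

We will often use that the diagonal of a coherent square maps to both edges ending at the last vertex, by the identity on targets. Dually, it receives morphisms from both edges starting at the first vertex. The same holds for the long edge of a coherent triangle.

\begin{prop}\label{prop:ghost}
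Let $\D$ be semiadditive and $I$-stable. Suppose that for every $X\in\D(\one)$ there is a ghost $\varphi$ over $I$ such that $\id_X$ factors through the underlying morphism of $\colim_I\varphi$. Then $\D$ is stable.
\end{prop}
\begin{proof}
Let $L\colon\D^{[1]}\to\D^{\square}$ send $f$ to the cofiber square of $\cof(f)$. This square encodes the sequence
\[
f_1\to Cf\to\Sigma f_0.
\]
The squares $L(0_*X)$ and $L(1_!Y)$ each have two parallel invertible edges, so they are cartesian. The morphism $L$ preserves finite coproducts, and these are products. Hence $L(f)$ is cartesian for every null arrow $f$. Since $\colim_I$ commutes with $L$ and preserves cartesian squares, $L(\colim_I\varphi)$ is cartesian for every ghost $\varphi$.

By adjunction, a factorization of $\id_X$ as in the statement gives morphisms
\[
0_!X\to\colim_I\varphi\to1_*X
\]
with invertible composite. Both ends are the constant arrow at $X$, which $L$ sends to the suspension square of $X$. This square is therefore a retract of a cartesian square, and so it is cartesian.

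Dually, send $f$ to the fiber square of $\fib(f)$. This construction also commutes with $\colim_I$, and it sends null arrows to cocartesian squares. So every loop square is cocartesian, and Theorem~\ref{thm:GS}(i) applies.
\end{proof}

\section{Stability via biproducts}\label{sec:biprod}

In this section we construct ghosts for arbitrary shapes. Let $\D$ be semiadditive and $A$-stable.

\begin{con}\label{con:mu}
Fix an object $a\in A$. The map of weights $A(-,a)\to*$ gives a morphism
\[
\rho\colon\D^{A\op}\to\D^{[1]},\qquad G\mapsto(\lim G\to G_a).
\]
It is cocontinuous by Theorem~\ref{thm:GS}(iii). Applying it to $A(-,-)\cdot X\in\D(A\op\times A)$ defines a cocontinuous morphism $\mu\colon\D\to\D^{A\times[1]}$, with values
\[
\mu_tX=\Big(\lim_{b\in A\op}A(b,t)\cdot X\longrightarrow A(a,t)\cdot X\Big).
\]
Applying $\mu$ twice and restricting to the diagonal of $[1]\times[1]$ defines
\[
\nu\colon\D\to\D^{A\times A\times[1]}.
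\]
For $t,t'\in A$ we abbreviate $S=A(a,t)$ and $S'=A(a,t')$. The target of $\nu_{t,t'}X$ is $(S\times S')\cdot X$.
\end{con}

For a subset $R$ of the indexing set of a copower, let $p_R$ be the idempotent projecting onto the summands in $R$. Call $R\subseteq S$ \textbf{avoidable} if there is a morphism $f$ out of $a$ such that $f\not\leq s$ for all $s\in R$. The \textbf{rows} and \textbf{columns} of a subset of $S\times S'$ are its fibers over the elements of $S'$ and of $S$, respectively.

\begin{lem}\label{lem:mu}
For every $X\in\D(\one)$ the following hold.
\begin{enumerate}
\item The arrows $\colim_A\mu X$ and $\colim_{A\times A}\nu X$ are split epimorphisms onto $X$.
\item If $R\subseteq S$ is avoidable, then $p_R$ annihilates $\mu_tX$.
\item If $g_{s'}$ annihilates $\mu_tX$ for each $s'\in S'$, then $\coprod_{s'}g_{s'}$ annihilates $\nu_{t,t'}X$. The same holds with the two variables exchanged.
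\end{enumerate}
In particular, if $R\subseteq S\times S'$ has avoidable rows, or has avoidable columns, then $p_R$ annihilates $\nu_{t,t'}X$.
\end{lem}
\begin{proof}
(i) The fold map $\colim_tA(b,t)\cdot X\to X$ is invertible, because $b/A$ is contractible. Hence $\colim_A\mu\cong\rho\pi^*$. The arrow $\rho\pi^*X=(\lim\pi^*X\to X)$ is split by the unit. By cocontinuity, $\colim_{A\times A}\nu X$ is the diagonal of the square $\rho\pi^*(\rho\pi^*X)$, which is a composite of two arrows of this form.

(ii) Let $f\colon a\to b$ witness that $R$ is avoidable. The triangle of weights $A(-,a)\to A(-,b)\to*$ gives a morphism from $\mu_tX$ to the arrow $A(b,t)\cdot X\to S\cdot X$, which is the identity on targets. The image of $A(b,t)$ misses $R$, so the latter arrow has $1_!(R\cdot X)$ as a summand.

(iii) In the square $\mu_t(\mu_{t'}X)$, the two edges ending at the last vertex are
\[
S\cdot\mu_{t'}X\qquad\text{and}\qquad\mu_t(S'\cdot X)\cong S'\cdot\mu_tX.
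\]
The isomorphism comes from the cocontinuity of $\mu$. The diagonal maps to both edges, so Lemma~\ref{lem:null}(i) applies.
\end{proof}

\begin{thm}\label{thm:semiadd}
The following are equivalent for a small category $A$.
\begin{enumerate}
\item Every semiadditive $A$-stable derivator is stable.
\item The category $\Sup$ is not $A$-stable.
\item Some coslice of $A$ has no weakly terminal object.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:tests}, (i) implies (ii) and (ii) implies (iii). Assume (iii), and choose $a$ such that the preorder of morphisms out of $a$ has no greatest element. We claim that each $S\times S'$ is a disjoint union $R_1\sqcup R_2$, where each $R_i$ has avoidable rows or avoidable columns.

Suppose first that the preorder has a maximal element $f$. Choose $g\not\leq f$. Then $f$ and $g$ have no common upper bound. Let $R_1$ consist of the pairs $(s,s')$ with $f\not\leq s$, and let $R_2$ be its complement. The rows of $R_1$ and of $R_2$ are avoidable, with witnesses $f$ and $g$.

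Otherwise, choose for each morphism $s$ out of $a$ a morphism $s^+$ with $s\leq s^+$ and $s^+\not\leq s$. Let
\[
R_1=\{(s,s')\mid (s')^+\not\leq s\}.
\]
Its row over $s'$ is avoidable, with witness $(s')^+$. If $(s,s')$ lies in the complement $R_2$, then $s^+\not\leq s'$, since otherwise $(s')^+\leq s\leq s^+\leq s'$. So the columns of $R_2$ are avoidable. This proves the claim.

Now let $\D$ be semiadditive and $A$-stable. By Lemma~\ref{lem:mu}, the morphism $\id=p_{R_1}+p_{R_2}$ annihilates $\nu_{t,t'}X$. Thus $\nu X$ is a ghost, and $\D$ is stable by Lemma~\ref{lem:mu}(i) and Proposition~\ref{prop:ghost}.
\end{proof}

In an additive derivator there are more annihilators, and so fewer exceptions. The next theorem is not needed for the classification.

\begin{thm}\label{thm:add}
If an additive $A$-stable derivator $\D$ is not stable, then $\Vect$ is $A$-stable.
\end{thm}
\begin{proof}
We start with two observations. First, for $g\colon a\to a$, the endomorphism $1-g^*$ of $S\cdot X$ annihilates $\mu_tX$. Indeed, the maps of weights
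\[
(1,g_*),\,(1,1)\colon A(-,a)\sqcup A(-,a)\to A(-,a)
\]
form a commutative square over $*$. This square gives a morphism from $\rho G$ to the diagonal arrow $G_a\to G_a\oplus G_a$, with target component $(1,G(g))$. The diagonal arrow is isomorphic to $0_!G_a\oplus1_!G_a$, and it is annihilated by the difference of the two projections.

Second, let $\theta$ be a self-map of a set $V$ without periodic points. Then $1-\theta$ is injective on $\ZZ[V]$, since $\theta$ would permute the support of a fixed vector. Its cokernel is free, so it has a left inverse. Hence $1-\theta$ has a left inverse on $V\cdot X$.

Coproducts indexed by $\pi_0A$ are retracts of $A$-colimits, so they are continuous and agree with products. If $\pi_0A$ were infinite, the Eilenberg swindle would give $\D=0$. So $A$ has finitely many components. Using extension by zero, we may treat them separately and assume that $A$ is connected.

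By Theorem~\ref{thm:semiadd}, $A$ has tops. Let $u\colon x\to a$ be a top and let $v$ be a top out of $a$. Then $u=wvu$ for some $w$, and $g=wv$ is a top from $a$ to $a$. We use this $a$ in Construction~\ref{con:mu}. If $g^*$ had no periodic point on any $A(a,t)$, the two observations would make $\mu X$ a ghost, and $\D$ would be stable. So $sg^n=s$ for some $s$ and some $n\geq1$. Since $s\leq g$, we get $g^{n+1}=g$. Thus $e=g^n$ is an idempotent top. Since $x\leq e$ for every $x$ out of $a$, the monoid $\Gamma=eA(a,a)e$ is a group, and it acts freely from the right on each $Se$.

Suppose that $\Gamma$ is infinite. Well-order it so that the initial segments $\{x\mid x\preceq y\}$ have cardinality less than $|\Gamma|$. We can then choose elements $\alpha(y)\in\Gamma$ with $x\alpha(y)^{\pm1}\succ y$ for all $x\preceq y$. Choose equivariant maps $c\colon Se\to\Gamma$ and $c'\colon S'e\to\Gamma$, and define permutations of $V=Se\times S'e$ by
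\[
\sigma(s,s')=(s\,\alpha(c's'),s'),\qquad\tau(s,s')=(s,s'\alpha(cs)).
\]
If $cs\preceq c's'$, then iterating $\tau\sigma$ strictly increases $c's'$. Otherwise, iterating $(\tau\sigma)^{-1}$ strictly increases $cs$. So $\tau\sigma$ has no periodic points.

The sets $S\setminus Se$ and $S'\setminus S'e$ are avoidable. By Lemma~\ref{lem:mu} and the first observation, $\nu_{t,t'}X$ is annihilated by $1-p_V$, by $(1-\sigma)p_V$ and by $(1-\tau)p_V$. It is then annihilated by
\[
(1-\tau\sigma)p_V=(1-\tau)p_V+\tau(1-\sigma)p_V,
\]
and so by $p_V$, by the second observation. Thus $\nu X$ is a ghost, which is again impossible.

So $\Gamma$ is finite. If $u\colon b\to a$, then $eu$ is a top by Lemma~\ref{lem:tops}, so every object under $b$ also maps to $a$. By connectedness, every object maps to $a$. Each set $eT(b,a)=\Gamma u$ is a transitive $\Gamma$-set, and precomposition gives equivariant maps between these sets. For $F\colon A\to\Vect$, the averages of $F(s)$ over $s\in eT(b,a)$ therefore form a cocone with vertex $F(a)$. It exhibits $\colim F$ as a natural retract of $F(a)$.
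\end{proof}

\begin{cor}
Let $\Gamma$ be an infinite group. An additive derivator in which homotopy $\Gamma$-orbits commute with limits is stable.
\end{cor}
\begin{proof}
Since $\QQ[\Gamma]^\Gamma=0$, Lemma~\ref{lem:mu}(i) shows that $\Vect$ is not $\Gamma$-stable.
\end{proof}

\section{Stability via non-empty shapes}\label{sec:class}

We now turn to derivators which are not assumed to be pointed. Condition (b) will supply either biproducts or continuous pushouts. In the second case, condition (d) will supply a zero object.

If $A$ is of type FP, then the presheaf $\ZZ$ is finitely generated. So there is a finite set of objects such that every object of $A$ maps to one of them. We call it a \textbf{weakly terminal set}.

\begin{lem}\label{lem:two}
Let $A$ be non-empty, of type FP, and without weakly terminal object. Then every $A$-stable derivator is semiadditive or $\ulcorner$-stable.
\end{lem}
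\begin{proof}
Suppose that $z\colon I\to A$ and $q\colon A\to B$ are functors such that $qz$ is homotopy final. Then $\colim_B$ is a retract of $\colim_Aq^*$, so $A$-stability implies $B$-stability.

If $A$ is disconnected, then $2$ is a retract of $A$, and we obtain $2$-stability. In particular
\[
(X\times Z)\sqcup(Y\times W)\cong(X\sqcup Y)\times(Z\sqcup W).
\]
Taking $X,W$ terminal and $Y,Z$ initial shows that the derivator is pointed. It is then semiadditive by Theorem~\ref{thm:GS}(ii).

If $A$ is connected, choose a minimal finite weakly terminal set. It has two distinct elements $b,c$, and there are no morphisms between distinct elements of it. Hence no object receives morphisms from both $b$ and $c$. In other words, the cosieves $A_b$ and $A_c$ which they generate are disjoint. Let $q\colon A\to\ulcorner$ send these cosieves to the two ends and all other objects to the apex. Choose a shortest zigzag from $A_b$ to $A_c$, and regard it as a functor $z\colon I\to A$ from the free category on a linear quiver. Its interior vertices lie over the apex. So the comma categories $(y/qz)$ are $I$ and two copies of $\one$. All three are contractible, and $qz$ is homotopy final.
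\end{proof}

We need the following consequence of the thick subcategory theorem: a thick subcategory of finite spectra which contains an object with non-zero rational homology contains the sphere. See \cite[Thm.~7]{HS}, and \cite[Cor.~9.5]{Bal} for the integral form.

\begin{prop}\label{prop:pointed}
Let $A$ be non-empty, of type FP, and not $\QQ$-acyclic. Then every $\{\ulcorner,A\}$-stable derivator $\D$ is stable.
\end{prop}
\begin{proof}
We first show that every cocartesian square $X\in\D(\square)$ is cartesian. Let $m\colon\ulcorner\times\square\to\square$ be the meet. For each $s\in\ulcorner$, the functor $m(s,-)$ factors through a projection $\square\to[1]$, so the square $m(s,-)^*X$ is cartesian. By $\ulcorner$-stability, $\colim_\ulcorner m^*X$ is cartesian. Its canonical map to $X$ is invertible at $(1,1)$ because $X$ is cocartesian. It is invertible at the other vertices because there we take pushouts along identities.

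Let $h=-\cdot*\colon\Hot\to\D$, where $*$ is the terminal object. It sends homotopy pushout squares to bicartesian squares. So it inverts an edge of such a square if and only if it inverts the parallel edge. Let $\mathcal N$ be the class of pointed spaces $K$ such that $h(K)$ is terminal. Then $h$ inverts a pointed map if and only if its cofiber lies in $\mathcal N$. Hence $\mathcal N$ has the two-out-of-three property for cofiber sequences. In particular, $K\in\mathcal N$ if and only if $\Sigma K\in\mathcal N$. The class is also closed under retracts. Stable maps and homotopies between finite complexes exist after finitely many suspensions. Therefore the shifted suspension spectra of the finite complexes in $\mathcal N$ form a thick subcategory, and it contains the sphere only if $S^0\in\mathcal N$.

Since $\colim_A$ preserves terminal objects, $|A|\in\mathcal N$ for any base point. The space $\Sigma^2|A|$ is simply connected and has finitely generated total homology, so it is equivalent to a finite complex. Its reduced rational homology is non-zero. We conclude that $S^0\in\mathcal N$. Now $*\to S^0$ is a pushout of $\emptyset\to*$, so $h$ inverts $\emptyset\to*$. Thus $\D$ is pointed, and it is stable by Theorem~\ref{thm:GS}(ii).
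\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for a class $\Phi$ of non-empty small categories.
\begin{enumerate}
\item A derivator is $\Phi$-stable if and only if it is stable.
\item $\Ch(\ZZ)$ is $\Phi$-stable, while $\{0<1\}$, $\Sup$ and $\Ch(\QQ)/\QQ$ are not.
\item The following four conditions hold.
\begin{enumerate}[label=(\alph*)]
\item Every member of $\Phi$ is of type FP.
\item Some member of $\Phi$ has no weakly terminal object.
\item Some coslice of some member of $\Phi$ has no weakly terminal object.
\item Some member of $\Phi$ is not $\QQ$-acyclic.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Propositions~\ref{prop:FP} and~\ref{prop:tests} show that (i) implies (ii) and that (ii) implies (iii). Assume (iii). Stable derivators are $\Phi$-stable by (a) and Proposition~\ref{prop:FP}. Conversely, a $\Phi$-stable derivator is semiadditive or $\ulcorner$-stable, by (b) and Lemma~\ref{lem:two}. In the first case it is stable by (c) and Theorem~\ref{thm:semiadd}. In the second case it is stable by (d) and Proposition~\ref{prop:pointed}.
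\end{proof}

\begin{egs}
A non-empty finite poset characterizes stability if and only if it is not $\QQ$-acyclic and some component of it has no greatest element. Regarding monoids as categories, $\{2,\mathbb N\}$ characterizes stability and $\{2,\ZZ\}$ does not.

The four conditions are independent. The classes $\{2,\ulcorner,\omega\}$, $\{\rightrightarrows\}$, $\{2\}$ and $\{\ulcorner\}$ violate exactly (a), (b), (c) and (d), respectively. Here $\omega$ is the first infinite ordinal and $\rightrightarrows$ is the shape of coequalizers.
\end{egs}

\section{Stability via cross effects}\label{sec:cross}

It remains to consider classes containing the empty category. The derivator is then pointed, but Lemma~\ref{lem:two} may not apply, and we have to obtain biproducts in another way.

Until the end of the proof of Theorem~\ref{thm:pointed}, $\D$ is pointed and $A$-stable. We assume that $A$ has dimension at most $d$, and that it contains a span $b\leftarrow a\to c$ which cannot be completed to a commutative square. Thus the images $J_b$ and $J_c$ of $A(b,-)$ and $A(c,-)$ in $A(a,-)$ are disjoint. Put $N=\max(2,d+1)$.

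\begin{con}
Let $i$ be the inclusion of the discrete category of objects into a small category $I$. The counit $i_!i^*F\to F$ underlies a morphism $\varepsilon\colon\D^I\to\D^{I\times[1]}$. To obtain it, restrict to the mapping cylinder of $i$ and take the left Kan extension to $I\times[1]$. Write $\gamma\colon F\to EF$ for the map to the cone of $\varepsilon F$. This construction commutes with cocontinuous morphisms of pointed derivators.
\end{con}

When we compose ghosts, we mean their underlying morphisms in $\D(I)$.

\begin{lem}\label{lem:nil}
Every ghost $\varphi\colon F\to G$ over $I$ factors through $\gamma\colon F\to EF$. A composite of $N$ ghosts over $A$ induces zero on colimits.
\end{lem}
\begin{proof}
The arrow $i_!i^*\varphi$ is null in $\D^I$. By Lemma~\ref{lem:null}(iii), so is the diagonal of the square $\varepsilon\varphi$. The edge $\varepsilon F$ maps to this diagonal with target component $\varphi$. Hence $\varphi$ annihilates $\varepsilon F$, and passing to cones gives the factorization.

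By naturality of $\gamma$, a composite of $N$ ghosts factors through $F\to E^NF$. We show that this map is zero on colimits. By Theorem~\ref{thm:Cis}, it suffices to treat the Yoneda diagram $F$ in $\Hot_*^{A\op}$. The counit is pointwise a split epimorphism, and the cone of a split epimorphism of $(n-1)$-connected pointed spaces is $n$-connected. So $E^NF$ consists of $(N-1)$-connected spaces, and so does the presheaf $\colim_AE^NF$. Since $\colim_AF$ is the constant presheaf $S^0$, Lemma~\ref{lem:conn} finishes the proof.
\end{proof}

\begin{lem}\label{lem:zeta}
For every $X\in\D(\one)$ there is a ghost $\zeta_X\colon Z_X\to\pi^*X$ over $A$ whose adjunct $\colim_AZ_X\to X$ is invertible.
\end{lem}
\begin{proof}
Map the cospan $A(b,-)\to A(a,-)\leftarrow A(c,-)$ to the constant cospan at a point, apply $-\cdot X$, and take pullbacks. This defines $\zeta_X$. Its adjunct is invertible because $\colim_A$ preserves pullbacks.

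For $t\in A$, consider the commutative square of cospans of pointed sets
\[
\begin{array}{ccc}
\big(A(b,t)_+\to A(a,t)_+\leftarrow A(c,t)_+\big)&\longrightarrow&(S^0\to S^0\leftarrow S^0)\\[1mm]
\downarrow&&\downarrow\\[1mm]
(S^0\to S^0\leftarrow *)&\longrightarrow&(S^0\to *\leftarrow *).
\end{array}
\]
The left map is given on $A(a,t)$ by the characteristic function of $J_b(t)$. Apply $-\wedge X$ and take pullbacks. In the resulting coherent square, the top edge is $(\zeta_X)_t$, the right edge is invertible, and the lower left vertex is zero. So $(\zeta_X)_t$ is isomorphic to the diagonal, which is null by Lemma~\ref{lem:null}(iii).
\end{proof}

\begin{lem}\label{lem:cons}
An arrow $f$ of $\D$ is invertible if $\Sigma f$ is invertible, and in particular if $Cf=0$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:GS}(iii), Lemma~\ref{lem:zeta} applies to $\D\op$. It gives a ghost $\pi^*X\to Z$ over $A\op$ such that $X\to\lim Z$ is invertible. By Lemma~\ref{lem:nil}, $X$ is then a retract of $\lim E\pi^*X$. Each value of $E\pi^*X$ is the cone of a fold map $V\cdot X\to X$ with $V\neq\emptyset$, so it is a coproduct of copies of $\Sigma X$.

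Apply this to the object $f$ of $\D^{[1]}$. If $\Sigma f$ is invertible, then $f$ is a retract of a limit of invertible arrows, so it is invertible. Finally, if $Cf=0$, then $\cof^2f$ has zero source, and so $\Sigma f\cong\cof^3f$ is invertible (see \cite[\S5]{GPS} for this isomorphism).
\end{proof}

Let $\mathcal F_n$ be the class of morphisms of derivators $M\colon\D\times\dots\times\D\to\D$, with $n$ factors, which preserve $A$-colimits and vanish whenever one argument is zero. Here colimits are taken in the product derivator, that is, in all variables at once.

\begin{prop}\label{prop:cross}
If $A$ has finite hom-sets, then every $M\in\mathcal F_n$ with $n\geq2$ is zero.
\end{prop}
\begin{proof}
Fix objects $X_1,\dots,X_n$ and put $Y=M(X_1,\dots,X_n)$. Applying $\zeta$ in one variable at a time writes
\[
M(Z_{X_1},\dots,Z_{X_n})\to\pi^*Y
\]
as a composite of $n$ ghosts, by Lemma~\ref{lem:null}(ii). Its adjunct is invertible, because $M$ preserves $A$-colimits. For $n\geq N$, Lemma~\ref{lem:nil} therefore gives $Y=0$. We continue by descending induction, so assume that $n\geq2$ and that all members of $\mathcal F_{n+1}$ are zero.

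\emph{Step 1: $M$ preserves finite coproducts in each variable.} Apply $M$, in its first variable, to the coproduct square with vertices $0,X,X',X\vee X'$, and take the total cofiber. This is the cone of the comparison arrow
\[
M(X,X_2,\dots)\vee M(X',X_2,\dots)\to M(X\vee X',X_2,\dots).
\]
As a morphism in $X,X',X_2,\dots,X_n$, it belongs to $\mathcal F_{n+1}$. So it is zero, and the comparison is invertible by Lemma~\ref{lem:cons}. The other variables are treated in the same way.

\emph{Step 2: $M$ preserves $A$-colimits in each variable separately.} Let $H=M(-,X_2,\dots,X_n)$. For $F\in\D(A)$, the comparison $\colim HF\to H(\colim F)$ is an isomorphism followed by the fold map
\[
M(X,|A|\cdot X_2,\dots,|A|\cdot X_n)\to M(X,X_2,\dots,X_n),\qquad X=\colim F.
\]
Its invertibility thus depends only on $X$. So we may replace $F$ by $A(a,-)\cdot X$, which has the same colimit. Since the hom-sets are finite, Step 1 gives $H(A(a,-)\cdot X)\cong A(a,-)\cdot HX$, compatibly with the fold maps. Hence the comparison is invertible.

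\emph{Step 3: reduction to spaces.} Let $P_1,\dots,P_n$ be functors from $A$ to finite sets. Let $G\in\D(A^n)$ be obtained by applying $M$ to the diagrams $\mathrm{pr}_j^*(P_j\cdot X_j)$, and let $\Delta\colon A\to A^n$ be the diagonal. In
\[
\colim_A\Delta^*G\to\colim_{A^n}G\to M(\colim P_1\cdot X_1,\dots,\colim P_n\cdot X_n),
\]
the composite is invertible by hypothesis, and the second map is invertible by Step 2. So the first map is invertible. By Step 1, $G\cong\big(\prod_j\mathrm{pr}_j^*P_j\big)\cdot Y$. It follows that $-\cdot Y$ inverts the map of spaces
\[
\hocolim_A(P_1\times\dots\times P_n)\to\prod_j\hocolim_AP_j.
\]
The maps inverted by $-\cdot Y$ are closed under products with a fixed space, since such a product is a colimit of a constant diagram. Let $Q$ be a functor from $A$ to finite sets, and put $K=\hocolim Q$. By induction on $r$, the morphism $-\cdot Y$ inverts $\hocolim(Q^k)\to K^k$ for all $k=1+r(n-1)$.

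\emph{Step 4: a dimension count.} Take $Q$ to be $A(a,-)$ with $J_b\sqcup J_c$ collapsed to a point. Then $K$ is the homotopy pushout of
\[
*\simeq\hocolim A(a,-)\leftarrow\hocolim J_b\sqcup\hocolim J_c\to|A|.
\]
It maps to the homotopy pushout $S^1$ of $*\leftarrow S^0\to*$. The two legs of our span, together with the path $b\leftarrow a\to c$ in $|A|$, give a section. Choose $k\geq N$ as in Step 3, and consider
\[
\hocolim(Q^k)_+\to K^k_+\to S^k,
\]
where the second map projects to the torus and collapses onto its top cell. The second map has a section after one suspension. The composite is null, because
\[
\mathrm{Map}(\hocolim(Q^k),S^k)\simeq\holim_{t\in A\op}\mathrm{Map}(Q(t)^k,S^k)
\]
is connected by Lemma~\ref{lem:conn}. The first map is inverted by $-\wedge Y$. Hence $\Sigma^{k+1}Y=0$, and $Y=0$ by Lemma~\ref{lem:cons}.
\end{proof}

\begin{thm}\label{thm:pointed}
Let $A$ have finite dimension and finite hom-sets. Suppose that some span in $A$ cannot be completed to a commutative square. Then every pointed $A$-stable derivator is stable.
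\end{thm}
\begin{proof}
The cone of $X\vee X'\to X\times X'$ is the total cofiber of the product square with vertices $0,X,X',X\times X'$. Products commute with $A$-colimits, so this cone belongs to $\mathcal F_2$. By Proposition~\ref{prop:cross} and Lemma~\ref{lem:cons}, the derivator is semiadditive. The coslice under the apex of the span has no weakly terminal object, so Theorem~\ref{thm:semiadd} applies.
\end{proof}

\begin{cor}\label{cor:locfin}
Theorem~\ref{thm:main} holds for every class $\Phi$ of small categories with finite hom-sets, whether or not it contains the empty category.
\end{cor}
\begin{proof}
Only the implication from (iii) to (i) used that the members of $\Phi$ are non-empty. So suppose that (iii) holds and that $\emptyset\in\Phi$. Let $a/A$ be a coslice as in (c). There are finitely many morphisms from $a$ to the objects of a finite weakly terminal set, and every morphism out of $a$ lies below one of them. If any two morphisms out of $a$ had a common upper bound, there would therefore be a top out of $a$. So $A$ satisfies the hypotheses of Theorem~\ref{thm:pointed}, and every $\Phi$-stable derivator is stable. The converse is Proposition~\ref{prop:FP}.
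\end{proof}

\begin{rmk}\label{rmk:open}
Let $\Phi$ be an arbitrary class of small categories containing $\emptyset$. Conditions (b) and (d) then hold automatically, and (a) and (c) are necessary. The proofs above show that they are sufficient if (b) has a non-empty witness, or if (c) has a witness with finite hom-sets. We do not know whether they are always sufficient. This amounts to asking whether a pointed $A$-stable derivator must be semiadditive when $A$ is of type FP, has a weakly terminal object, does not have tops, and has infinite hom-sets.
\end{rmk}

\end{document}
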